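\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clly}[thm]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Finitely many measures of maximal entropy]{An Elementary Proof of Finiteness of Measures of Maximal Entropy for an Open Set of Partially Hyperbolic Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mongez and Pacifico proved that a $C^{1+}$ partially hyperbolic diffeomorphism with one-dimensional center, whose stable and unstable entropies differ, has finitely many ergodic measures of maximal entropy, and that their number does not increase under small perturbations. We give a short proof based on a shadowing lemma and a count with binomial coefficients. It needs no symbolic coding, Pesin theory, periodic orbits or Ledrappier--Young formula, and it applies to $C^1$ diffeomorphisms.
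\end{abstract}
\maketitle

\section{Introduction}

The topological entropy $h(f)$ of a diffeomorphism $f$ of a closed manifold $M$ is the supremum of the entropies $h_\mu(f)$ of its ergodic probability measures. An invariant probability $\mu$ with $h_\mu(f)=h(f)$ is a \emph{measure of maximal entropy} (m.m.e.). We write $N_{\max}(f)$ for the number of ergodic ones.

This number is finite for Axiom A systems, by classical work of Bowen (see \cite{Bow74}). It is also finite for $C^\infty$ surface diffeomorphisms of positive entropy, by a theorem of Buzzi, Crovisier and Sarig \cite{BCS22}. In the partially hyperbolic setting it can be infinite, as the product of an Anosov map with the identity of the circle shows. Mongez and Pacifico \cite{MP24} found a sufficient condition for finiteness in terms of the unstable and stable entropies $h^u(f)$ and $h^s(f)$. Their theorem is the case of the following statement in which $f$ and $g$ are $C^{1+}$.

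\begin{mainthm}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism of a closed manifold $M$, with $TM=E^s\oplus E^c\oplus E^u$ and $\dim E^c=1$. If $h^u(f)\ne h^s(f)$, then $N_{\max}(f)<\infty$, and $N_{\max}(g)\le N_{\max}(f)$ for every $C^1$ diffeomorphism $g$ in some $C^1$ neighborhood of $f$.
\end{mainthm}

The proof in \cite{MP24} rests on the criterion of \cite{BCS22} that two distinct hyperbolic m.m.e.\ are never homoclinically related. That criterion depends on the codings by countable Markov shifts of Sarig and Ben Ovadia \cite{Sar13,Ova18}. The proof also uses the Ledrappier--Young formula \cite{LY85}, continuations of hyperbolic periodic orbits, and the semicontinuity of unstable metric entropy \cite{Yan21}. The later extension by Mongez, Pacifico and Poletti \cite{MPP25} relies on the same criterion, and the approach through strong positive recurrence \cite{BCS25} also passes through a coding.

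None of these results is used here. Besides textbook ergodic theory, we quote only Katok's description of metric entropy by Bowen balls, and the persistence of the invariant bundles and strong foliations.

A diffeomorphism and its inverse have the same m.m.e., and $h^s(f)=h^u(f^{-1})$. We may therefore assume $h^u(f)>h^s(f)$. The Main Theorem then splits into Theorems \ref{A} and \ref{B} below.

\subsection{Separation of the measures of maximal entropy}
For a constant $\chi>0$ and $g$ near $f$, consider as in \cite{MP24} the compact set
\[
\Lambda_g=\{x\in M:\ \|Dg^n|_{E^c_x}\|\le e^{-2\chi n}\text{ for all }n\ge1\}.
\]
For a $g$-invariant measure $\mu$, let $K(\mu)$ be the support of the restriction of $\mu$ to $\Lambda_g$.

\begin{maintheorem}\label{A}
Let $f$ be as in the Main Theorem, with $h^u(f)>h^s(f)$. There are $\chi,\beta,\delta>0$ and a $C^1$ neighborhood $\cU$ of $f$ such that, for all $g\in\cU$ and all ergodic m.m.e.\ $\mu,\nu$ of $g$:
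\begin{enumerate}
\item[(a)] $\mu(K(\mu))\ge\beta$;
\item[(b)] if there are $a\in K(\mu)$, $b\in K(\nu)$ and integers $p,q\ge0$ with $d(g^pa,b)<\delta$ and $d(g^qb,a)<\delta$, then $\mu=\nu$.
\end{enumerate}
In particular, $N_{\max}(g)<\infty$ for all $g\in\cU$.
\end{maintheorem}

\subsection{Dependence on the diffeomorphism}
The inequalities in (b) are strict and involve finitely many iterates, so they survive perturbation. This leads quickly to the second half of the Main Theorem.

\begin{maintheorem}\label{B}
Let $f$ be as in Theorem \ref{A}. Then $N_{\max}(g)\le N_{\max}(f)$ for all $g$ sufficiently $C^1$ close to $f$.
\end{maintheorem}

\subsection{Sketch of the proof of the Main Theorem}
Write $h=h(g)$.
\begin{enumerate}
\item The entropy gap forces measures of large entropy to charge $\Lambda_g$. Orbit segments that start in $\Lambda_g$ can be concatenated, with small jumps, and shadowed.
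\item Suppose that (b) fails. Take a typical orbit of length $N$ for each of $\mu$ and $\nu$. Cut each at $k$ of its visits to the part of $\Lambda_g$ near $a$, respectively $b$, and interleave the pieces.
\item There are about $e^{2Nh}$ pairs of orbits, and about $(N/k)^{2k}$ ways to cut them. The resulting orbit reveals, up to a bounded error, each time at which it passes from $\mu$ to $\nu$, once the times of passage from $\nu$ to $\mu$ are given. So only one factor $(N/k)^k$ is lost.
\item All other losses are at most a constant for each cut. If $k/N$ is a small constant, there remain more orbits than the entropy $h$ allows.
\end{enumerate}

\subsection{Related arguments}
The idea of gaining entropy by switching between two maximizing measures is not new. Petersen, Quas and Shin \cite{PQS03} interleave two processes for this purpose. Buzzi \cite{Buz09} describes the idea for piecewise affine surface maps, and Pavlov \cite{Pav16} concatenates words from two m.m.e.\ of a subshift.

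The argument closest to ours is that of Lin and Tian \cite{LT26}, for transitive $C^{1+\alpha}$ surface diffeomorphisms. They too combine returns of two measures with varying lengths, and they use backward Birkhoff averages for one measure and forward averages for the other, as in Step 1 of Section \ref{s-proof}. Their proof uses planar rectangles from Pesin theory and Abramov's formula for induced product maps. Here these are replaced by shadowing and a direct count.

The auxiliary lemmas are versions of known facts, proved here with the uniformity in $g$ that we need. Lemma \ref{shadow} follows Liao's rescaling method \cite{Lia79,Gan02}. The compactness argument in Lemma \ref{cover} appears in Zang \cite[Proposition 3.1]{Zan26}. Lemma \ref{exponent} is a variant of inequalities of Hua--Saghin--Xia and Saghin \cite{HSX08,Sag14}. Lemma \ref{semi}(a) follows Katok's construction of horseshoes \cite{Kat80}. Step (1) above, and the passage to limits of the sets $\Lambda_g$, follow the strategy of \cite{MP24}.

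\subsection*{Organization of the paper}
Section \ref{s-prel} fixes notation and proves the shadowing lemma. Section \ref{s-gap} exploits the entropy gap, and Section \ref{s-large} counts orbits starting in $\Lambda_g$. Theorems \ref{A} and \ref{B} are proved in Section \ref{s-proof}.

\section{Preliminaries}\label{s-prel}

\subsection{Entropy}
For a homeomorphism $g$ of $M$, put
\[
d_n(x,y)=\max_{0\le j<n}d(g^jx,g^jy),\qquad S_n\psi=\sum_{0\le j<n}\psi\circ g^j .
\]
An \emph{$(n,\eta)$-ball} is a closed $d_n$-ball of radius $\eta$. A set is \emph{$(n,\eta)$-separated} if its points are at mutual $d_n$-distance greater than $\eta$. For fixed $\eta$, the manifold $M$ can be covered by at most $e^{nh(g)+o(n)}$ $(n,\eta)$-balls.

\begin{thm}[{Katok \cite[Theorem 1.1]{Kat80}}]\label{katok}
Let $\mu$ be ergodic and $0<c<1$. Let $Q(n,\eta)$ be the least number of $(n,\eta)$-balls whose union has $\mu$-measure at least $c$. Then
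\[
h_\mu(g)=\lim_{\eta\to0}\liminf_{n\to\infty}\tfrac1n\log Q(n,\eta).
\]
\end{thm}

The textbook facts we use (see \cite{Wal82}) are the variational principle, the Kolmogorov--Sinai theorem, the formula for entropy under ergodic decomposition, and the ergodic theorems. The mean ergodic theorem gives, for any map $G$ preserving a probability $m$ and any measurable set $Y$,
\begin{equation}\label{recur}
\limsup_{n\to\infty} m(Y\cap G^{-n}Y)\ge m(Y)^2 .
\end{equation}

\subsection{Partially hyperbolic systems}
We use the definition of \cite{MP24}.

\begin{defi}
A $C^1$ diffeomorphism $f$ is \emph{partially hyperbolic} if it preserves a continuous splitting $TM=E^s\oplus E^c\oplus E^u$ into nonzero bundles such that, for some Riemannian metric and some $\xi<1$,
\[
\|Df\,v^s\|<\|Df\,v^c\|<\|Df\,v^u\|,\qquad \|Df|_{E^s}\|<\xi,\qquad \|Df^{-1}|_{E^u}\|<\xi
\]
for all $x\in M$ and all unit vectors $v^*\in E^*_x$.
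\end{defi}

Throughout, $\dim E^c=1$. Every $g$ that is $C^1$ close to $f$ satisfies the same conditions. The bundle $E^u$ of $g$ is tangent to an invariant foliation $W^u_g$. The bundles, and compact pieces of the leaves in the $C^1$ topology, depend continuously on $(g,x)$ \cite{HPS77}.

Let $D_g(x)$ be the closed ball of radius $1$ about $x$ in its unstable leaf, for the leaf distance $d^u$. Put $E^{cs}=E^s\oplus E^c$ and
\[
\varphi(x)=\log\|Dg|_{E^c_x}\|,\qquad \sigma(x)=\max\{1,e^{\varphi(x)}\},\qquad \lambda_c(g,\mu)=\int\varphi\,d\mu .
\]
The dependence on $g$ is left implicit. Since $\dim E^c=1$, we have $\|Dg^n|_{E^c}\|=e^{S_n\varphi}$ and $\lambda_c(g^{-1},\mu)=-\lambda_c(g,\mu)$.

\subsection{Unstable entropy}
Let $N^u(f,\eta,n,x,r)$ be the largest cardinality of a subset of the closed leaf ball of radius $r$ about $x$ in which any two distinct points $y,z$ satisfy $d^u(f^jy,f^jz)\ge\eta$ for some $0\le j<n$. Following \cite{HHW17},
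\[
h^u(f)=\lim_{r\to0}\,\sup_{x\in M}\,\lim_{\eta\to0}\,\limsup_{n\to\infty}\tfrac1n\log N^u(f,\eta,n,x,r),\qquad h^s(f)=h^u(f^{-1}).
\]
The supremum does not depend on $r$, because a closed leaf ball is covered by finitely many smaller ones. Moreover,
\begin{equation}\label{hu}
h^u(f)\le h(f).
\end{equation}
Indeed, let $r$ and $\eta$ be small. At the first $j$ with $d^u(f^jy,f^jz)\ge\eta$, this distance is at most $\max\{2r,\eta\|Df\|\}$, and at such small scales $d\ge d^u/2$. So the sets counted by $N^u$ are $(n,\eta/3)$-separated.

\subsection{Shadowing}\label{ss-shadow}
Call $\chi\in(0,1)$ \emph{admissible} for $f$ if $\|Df\,v\|>e^{2\chi}\sigma(x)$ for all $x$ and all unit vectors $v\in E^u_x$. Every small $\chi$ is admissible. Fix such a $\chi$, and then $\kappa>0$ so small that, for all $g$ near $f$,
\begin{equation}\label{kappa}
s+\kappa\le e^{\chi/2}s\qquad\text{whenever } s\ge\min\{1,e^{\min\varphi}\}.
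\end{equation}
We use the norm $|v|=\max\{\|v^s\|,\|v^c\|,\|v^u\|\}$, which is uniformly equivalent to the Riemannian one and satisfies $\|v\|\le3|v|$. There are $0<r\le1/9$, $C>0$ and a neighborhood $\cU_0$ of $f$ such that the following holds for all $g\in\cU_0$ and $x\in M$.

\begin{enumerate}
\item[(L1)] If $d(gx,x')\le r$, then $\exp_{x'}^{-1}\circ g\circ\exp_x=L+R$ on $\{|v|\le r\}$. Here $R$ is $\kappa$-Lipschitz with $|R(0)|\le C\,d(gx,x')$, and $L$ is a linear isomorphism respecting the splittings, with
\[
|Lv|\le e^{\varphi(x)}|v|\ \text{ on }E^{cs}_x,\qquad |Lv|\ge e^{2\chi}\sigma(x)|v|\ \text{ on }E^u_x .
\]
\item[(L2)] If $d(z,x)\le r$, then $D_g(z)$ contains the image under $\exp_x$ of the graph of a $\frac12$-Lipschitz map $\gamma:E^u_x\cap\{|v|\le r\}\to E^{cs}_x$ with $|\gamma(0)|\le C\,d(z,x)$.
\end{enumerate}

For (L1), let $L$ be $Dg_x$ followed by a linear map $T_{gx}M\to T_{x'}M$ that is close to parallel transport and is isometric on each of the three bundles. Then $DR$ is small when $r$ and $\cU_0$ are small, by uniform continuity of $Df$ and of the splitting. Property (L2) holds because $E^u$ is nearly constant in small charts.

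\begin{lemma}\label{shadow}
For every $\eta>0$ there is $\delta>0$ with the following property. Let $g\in\cU_0$ and $z,x_0,\dots,x_n\in M$, and put
\[
\rho_j=\exp\Big(-\max_{j\le l\le n}\ \sum_{j\le i<l}(\varphi(x_i)+\chi)\Big)\in(0,1].
\]
If $d(z,x_0)\le\delta\rho_0$ and $d(gx_j,x_{j+1})\le\delta\rho_{j+1}$ for $0\le j<n$, then some $y\in D_g(z)$ satisfies $d(g^jy,x_j)\le\eta$ for $0\le j\le n$.
\end{lemma}

\begin{proof}
Write $\varphi_j=\varphi(x_j)$ and $\sigma_j=\sigma(x_j)$. The definition of $\rho_j$ gives $\rho_{j+1}/\rho_j=\max\{\rho_{j+1},e^{\varphi_j+\chi}\}$, so
\begin{equation}\label{rho}
e^{\varphi_j+\chi}\le\rho_{j+1}/\rho_j\le e^\chi\sigma_j .
\end{equation}
Assume $\delta\le r$. Take $L_j,R_j$ from (L1) for $(x_j,x_{j+1})$, and $\gamma$ from (L2) for $(z,x_0)$. On sequences $v=(v_0,\dots,v_n)$ with $v_j\in T_{x_j}M$, use the norm $\|v\|_\rho=\max_j|v_j|/\rho_j$. For $\|v\|_\rho\le r$, define $w=\Phi(v)$ by
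\begin{align*}
w_0^{cs}&=\gamma(v_0^u),& w_{j+1}^{cs}&=L_jv_j^{cs}+R_j(v_j)^{cs},\\
w_n^u&=0,& w_j^u&=L_j^{-1}\big(v_{j+1}^u-R_j(v_j)^u\big),
\end{align*}
where $0\le j<n$. In the weighted norms, the Lipschitz constants of these four expressions are at most
\[
\tfrac12,\qquad (e^{\varphi_j}+\kappa)\frac{\rho_j}{\rho_{j+1}},\qquad 0,\qquad \frac{\rho_{j+1}/\rho_j+\kappa}{e^{2\chi}\sigma_j}.
\]
By \eqref{kappa} and \eqref{rho}, each is at most $e^{-\chi/2}$. The hypotheses and \eqref{rho} also give $\|\Phi(0)\|_\rho\le C\delta$.

So for small $\delta$, the map $\Phi$ is a contraction of the ball $\|v\|_\rho\le r$ into itself, and its fixed point satisfies $\|v\|_\rho\le C\delta/(1-e^{-\chi/2})\le\eta/3$. The fixed point equations say that $v_0$ lies on the graph of $\gamma$ and that $v_{j+1}=(L_j+R_j)(v_j)$. Take $y=\exp_{x_0}v_0$.
\end{proof}

The \emph{segment} $(x,m)$ is the list $x,gx,\dots,g^{m-1}x$. It is \emph{contracting} if $S_j\varphi(x)\le-\chi j$ for all $j\le m$; this holds whenever $x\in\Lambda_g$. A \emph{$\delta$-chain} is a finite concatenation of contracting segments in which $d(g^mx,x')\le\delta$ whenever $(x,m)$ is followed by $(x',m')$.

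\begin{clly}\label{chain}
For $\eta$, $\delta$ and $g$ as in Lemma \ref{shadow}, every $\delta$-chain $x_0,\dots,x_n$ is $\eta$-shadowed: some $y$ satisfies $d(g^jy,x_j)\le\eta$ for all $j$.
\end{clly}

\begin{proof}
If a segment starts at time $j$, then every sum in the definition of $\rho_j$ is nonpositive, so $\rho_j=1$. Jumps occur only at such times. Apply Lemma \ref{shadow} with $z=x_0$.
\end{proof}

\section{Consequences of $h^u(f)>h^s(f)$}\label{s-gap}

The next two lemmas hold for every partially hyperbolic $f$ with $\dim E^c=1$. We will apply them to the inverse of the map in Theorem \ref{A}.

\begin{lemma}\label{cover}
Let $\tau>h^u(f)$. For every $g$ near $f$, the set $g^nD_g(x)$ can be covered by $O(e^{\tau n})$ leaf balls of radius $1$, uniformly in $x$.
\end{lemma}

\begin{proof}
Let $\Gamma_n(g,x)$ be the least number of open leaf balls of radius $1$ covering $g^nD_g(x)$. A finite open cover of a compact set persists under perturbation, so $\Gamma_n$ is upper semicontinuous in $(g,x)$. In particular $\Gamma_n(g)=\sup_x\Gamma_n(g,x)$ is finite.

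For each $x$ and all large $m$, we have $\Gamma_m(f,x)\le N^u(f,1,m+1,x,1)\le e^{\tau m}$. By compactness there is $m_0$ such that, for every $g$ near $f$ and every $x$, some $1\le m\le m_0$ satisfies $\Gamma_m(g,x)\le e^{\tau m}$. Hence
\[
\Gamma_n(g)\le\max_{1\le m\le m_0}e^{\tau m}\,\Gamma_{n-m}(g)\qquad(n\ge m_0),
\]
and the lemma follows by induction.
\end{proof}

\begin{lemma}\label{exponent}
Let $\tau>h^u(f)$ and let $\chi$ be admissible for $f$. For every $g$ near $f$ and every ergodic measure $\mu$ of $g$,
\[
h_\mu(g)\le\tau+\dim M\cdot\max\{0,\lambda_c(g,\mu)+\chi\}.
\]
\end{lemma}

\begin{proof}
Let $g\in\cU_0$ satisfy Lemma \ref{cover}, and fix $\omega>\max\{0,\lambda_c(g,\mu)+\chi\}$. By Birkhoff's theorem, the measure of
\[
Y_n=\{x:\ S_l\varphi(x)+l\chi\le\omega n\text{ for all }l\le n\}
\]
tends to $1$. Given $\eta>0$, take $\delta$ from Lemma \ref{shadow} and a $\delta e^{-\omega n}$-dense set $Z\subset M$ with $O(e^{\omega n\dim M})$ points. The orbit $x,\dots,g^nx$ of a point $x\in Y_n$ has $\rho_0\ge e^{-\omega n}$. By Lemma \ref{shadow}, $x$ is therefore within $d_n$-distance $\eta$ of $D_g(z)$ for some $z\in Z$.

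Choose $m$ with $\xi^m\le\eta$. Pulling back the cover of $g^{n+m}D_g(z)$ from Lemma \ref{cover}, we cover $D_g(z)$ by $O(e^{\tau n})$ $(n,\eta)$-balls. Thus $Y_n$ is covered by $O(e^{(\tau+\omega\dim M)n})$ $(n,2\eta)$-balls, and Theorem \ref{katok} gives $h_\mu(g)\le\tau+\omega\dim M$.
\end{proof}

From now on $h^u(f)>h^s(f)$. By \eqref{hu} we can fix numbers
\[
h^s(f)<\tau<H<h(f),
\]
and then $\chi$, admissible for both $f$ and $f^{-1}$, with $\tau+4\chi\dim M\le H$. This is the $\chi$ in the definition of $\Lambda_g$ and in Subsection \ref{ss-shadow}.

\begin{clly}\label{mass}
There are $\beta>0$ and a neighborhood $\cU_1\subset\cU_0$ of $f$ such that $\mu(\Lambda_g)\ge\beta$ whenever $g\in\cU_1$ and $\mu$ is ergodic with $h_\mu(g)>H$.
\end{clly}

\begin{proof}
Lemma \ref{exponent} for $f^{-1}$ gives
\[
H<h_\mu(g)\le\tau+\dim M\cdot\max\{0,\chi-\lambda_c(g,\mu)\},
\]
so $\lambda_c(g,\mu)<-3\chi$. Put $\psi=\varphi+2\chi$. The complement of $\Lambda_g$ is $\{\sup_nS_n\psi>0\}$, and by the maximal ergodic theorem the integral of $\psi$ over this set is nonnegative. Hence $\int_{\Lambda_g}\psi\,d\mu\le\int\psi\,d\mu<-\chi$, and $\mu(\Lambda_g)\ge\chi/\|\psi\|_\infty$. Finally, $\|\psi\|_\infty$ is uniformly bounded for $g$ near $f$.
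\end{proof}

\section{Orbit segments for measures with large entropy}\label{s-large}

\subsection{A uniform scale}
For the rest of the paper, fix $\eps>0$ so small that $\|v\|\le\eps$ implies $|v|\le r$. Let $\delta$ be given by Lemma \ref{shadow} for $\eta=\eps/4$. Neither constant depends on $g\in\cU_1$.

\begin{lemma}\label{close}
If $g\in\cU_1$, $x\in\Lambda_g$ and $d_n(x,y)\le\eps$, then
\[
d(g^jx,g^jy)\le e^{-\chi\min\{j,\,n-j\}}\qquad(0\le j<n).
\]
\end{lemma}

\begin{proof}
Let $v_j=\exp_{g^jx}^{-1}(g^jy)$, $\varphi_j=\varphi(g^jx)$ and $\sigma_j=\sigma(g^jx)$. Here $R(0)=0$ in (L1), so \eqref{kappa} gives $|v_{j+1}^{cs}|\le e^{\varphi_j+\chi/2}|v_j|$ for $j<n-1$. Call $j$ \emph{unstable} if $|v_j|=|v_j^u|$. For unstable $j<n-1$,
\[
|v_{j+1}^u|\ge(e^{2\chi}\sigma_j-\kappa)|v_j|\ge e^\chi\sigma_j|v_j|\ge|v_{j+1}^{cs}|.
\]
So $j+1$ is unstable as well, and $|v_{j+1}|\ge e^\chi|v_j|$.

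It follows that $|v_j|\le re^{-\chi(n-1-j)}$ for unstable $j$. If $j$ is not unstable, then neither is any earlier index, and $|v_j|\le re^{S_j\varphi(x)+j\chi/2}\le re^{-\chi j}$. The lemma follows because $3re^\chi\le1$.
\end{proof}

\begin{lemma}\label{count}
Let $\mu$ be ergodic for $g\in\cU_1$, and let $0<c<1$. For $n$ in an infinite set of integers, let $Y_n\subset\Lambda_g$ be Borel sets with $\mu(Y_n)\ge c$. Then $Y_n$ contains an $(n,\eps)$-separated set $X_n$ with $\#X_n\ge e^{nh_\mu(g)-o(n)}$.
\end{lemma}

\begin{proof}
Take $X_n$ maximal, so that the $(n,\eps)$-balls centered on $X_n$ cover $Y_n$. Fix $m$. By Lemma \ref{close}, the $(n-2m,e^{-\chi m})$-balls centered on $g^mX_n$ cover $g^mY_n$. Hence $\#X_n\ge Q(n-2m,e^{-\chi m})$. Let $n\to\infty$, then $m\to\infty$, and apply Theorem \ref{katok}.
\end{proof}

\subsection{Limits of measures of maximal entropy}

\begin{lemma}\label{semi}
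\leavevmode
\begin{enumerate}
\item[(a)] $\liminf_{g\to f}h(g)\ge h(f)$.
\item[(b)] If $g_n\to f$ in the $C^1$ topology, and ergodic m.m.e.\ $\mu_n$ of $g_n$ converge weakly to $\mu$, then $\mu$ is an m.m.e.\ of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $H<H'<h(f)$, and take an ergodic measure $\nu$ with $h_\nu(f)>H'$. By Corollary \ref{mass} there is a set $A\subset\Lambda_f$ of diameter less than $\delta$ with $\nu(A)>0$. By \eqref{recur} and Lemma \ref{count}, there are $n$ and an $(n,\eps)$-separated set $X\subset A\cap f^{-n}A$ with $\#X\ge e^{nH'}$.

For $g$ near $f$, the finite set $X$ is still $(n,\eps)$-separated. Also, for all $x,x'\in X$, the segment $(x,n)$ is contracting for $g$ and $d(g^nx,x')<\delta$. So every word in $X^m$ defines a $\delta$-chain. The shadowing points from Corollary \ref{chain} form an $(mn,\eps/2)$-separated set with $(\#X)^m$ elements. Therefore $h(g)\ge H'$.

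(b) The measure $\mu$ is $f$-invariant. Choose a finite partition $\cP$ into sets of diameter at most $\eps$ with $\mu$-null boundaries. For large $n$, part (a) and Corollary \ref{mass} give $\mu_n(\Lambda_{g_n})>0$. So for $\mu_n$-almost every $x$ there are infinitely many $m>0$ with $g_n^{-m}x\in\Lambda_{g_n}$.

If $y$ has the same two-sided $\cP$-itinerary as such an $x$, then Lemma \ref{close} on the time interval $[-m,m)$ gives $d(x,y)\le e^{-\chi m}$ for these $m$. Hence $y=x$. Thus $\cP$ is a generator for $(g_n,\mu_n)$, and for every $m\ge1$,
\[
h(g_n)\le\frac1mH_{\mu_n}\Big(\bigvee_{j=0}^{m-1}g_n^{-j}\cP\Big)\ \xrightarrow[n\to\infty]{}\ \frac1mH_\mu\Big(\bigvee_{j=0}^{m-1}f^{-j}\cP\Big).
\]
The convergence holds because the boundaries are $\mu$-null. Letting $m\to\infty$ and using (a), we get $h(f)\le h_\mu(f)$.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}\label{s-proof}

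\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{semi}(a), there is a neighborhood $\cU\subset\cU_1$ of $f$ on which $h(g)>H$. Item (a) is then Corollary \ref{mass}. Once (b) is proved, the case $p=q=0$ shows that the nonempty sets $K(\mu)$ are at mutual distance at least $\delta$. Compactness of $M$ then gives $N_{\max}(g)<\infty$.

To prove (b), suppose that $\mu\ne\nu$. Put $h=h(g)$ and $\ell=p+q$.

\smallskip
\emph{Step 1: the past of $\mu$ differs from the future of $\nu$.}
Choose a continuous function $\psi$ with $\int\psi\,d\mu=0$ and $\int\psi\,d\nu=1$. Every neighborhood of $a$ meets $\Lambda_g$ in a set of positive $\mu$-measure, and likewise for $b$ and $\nu$. By the theorems of Birkhoff and Egorov, there are Borel sets $A,B\subset\Lambda_g$ with $\mu(A),\nu(B)>0$ such that
\begin{equation}\label{jumps}
d(g^px,y)<\delta\quad\text{and}\quad d(g^qy,x)<\delta\qquad(x\in A,\ y\in B),
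\end{equation}
and such that, uniformly in $x\in A$ and $y\in B$,
\[
\tfrac1mS_m\psi(g^{p-m}x)\to0,\qquad \tfrac1mS_m\psi(y)\to1\qquad(m\to\infty).
\]
If $d_m(g^{p-m}x,y)\le\eps$, then Lemma \ref{close} at the point $y$ and the uniform continuity of $\psi$ show that these two averages differ by $o(1)$, uniformly in $x$ and $y$. Hence there is an integer $T\ge1$ such that
\begin{equation}\label{T}
d_m(g^{p-m}x,y)>\eps\qquad(m\ge T,\ x\in A,\ y\in B).
\end{equation}

\smallskip
\emph{Step 2: interleaving.}
Let $\alpha=\frac12\min\{\mu(A),\nu(B)\}$. Apply \eqref{recur} to $g\times g$, $\mu\times\nu$ and $A\times B$. We obtain an infinite set of integers $N$ along which $\mu(A\cap g^{-N}A)$ and $\nu(B\cap g^{-N}B)$ are bounded away from zero. From now on $N\to\infty$ in this set.

By Birkhoff's theorem, the measure of the points of $A\cap g^{-N}A$ that visit $A$ at least $\alpha N$ times during $(0,N)$ is also bounded away from zero. Lemma \ref{count} gives an $(N,\eps)$-separated set $X$ of such points with $\#X\ge e^{Nh-o(N)}$. In the same way we get a set $Y\subset B\cap g^{-N}B$ for $\nu$. Put
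\begin{equation}\label{k}
k=\Big\lfloor\frac{\alpha^2N}{4eTe^{\ell h}}\Big\rfloor\le\alpha N,\qquad n=2N+(k+1)\ell .
\end{equation}

A \emph{shuffle} consists of points $x\in X$, $y\in Y$ and times
\[
0=s_0<s_1<\dots<s_{k+1}=N,\qquad 0=t_0<t_1<\dots<t_{k+1}=N
\]
with $g^{s_i}x\in A$ and $g^{t_i}y\in B$ for all $i$. Since $\binom mk\ge(m/k)^k$ for $m\ge k$,
\begin{equation}\label{lower}
\#\{\text{shuffles}\}\ge e^{2Nh-o(N)}\,(\alpha N/k)^{2k}.
\end{equation}
Given a shuffle, concatenate, for $i=0,\dots,k$ in turn, the two segments
\[
(g^{s_i}x,\ s_{i+1}-s_i+p)\qquad\text{and}\qquad(g^{t_i}y,\ t_{i+1}-t_i+q).
\]
All of them start in $\Lambda_g$. By \eqref{jumps}, the result is a $\delta$-chain of length $n$. In this chain, the two segments above start at the times
\[
u_i=s_i+t_i+i\ell\qquad\text{and}\qquad v_i=s_{i+1}+t_i+i\ell+p .
\]
With $u_{k+1}=n$, we have $u_i<v_i<u_{i+1}$.

Cover $M$ by a family $\cS$ of at most $e^{nh+o(n)}$ $(n,\eps/4)$-balls. By Corollary \ref{chain}, each chain is $\eps/4$-shadowed by the orbit of some point. Assign to the shuffle a ball of $\cS$ containing that point. If two shuffles are assigned the same ball, then their chains are within distance $\eps$ of each other at every time.

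\smallskip
\emph{Step 3: each ball is assigned to at most $\binom{2N}{k}T^{k+1}$ shuffles.}
The sequence $(u_i)$ is determined by the $k$-element subset $\{s_i+t_i:1\le i\le k\}$ of $\{1,\dots,2N\}$. So there are at most $\binom{2N}k$ possibilities for it. Fix the ball and $(u_i)$.

Consider two shuffles with these data, the second marked by primes, and suppose $m=v_i'-v_i>0$. During the time interval $[v_i,v_i')\subset[u_i,u_{i+1})$, the first chain is the orbit of $g^{t_i}y\in B$. The second is the orbit of $g^{p-m}\tilde x$, where $\tilde x=g^{s'_{i+1}}x'\in A$. The chains are $\eps$-close, so \eqref{T} gives $m<T$. Thus each of $v_0,\dots,v_k$ takes at most $T$ values.

The sequences $(u_i)$ and $(v_i)$ determine the lengths of all the segments, and hence $(s_i)$ and $(t_i)$. If two shuffles share these times and the ball, then $d_N(x,x')\le\eps$ and $d_N(y,y')\le\eps$. Since $X$ and $Y$ are separated, $x=x'$ and $y=y'$. This proves the bound.

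\smallskip
\emph{Step 4: the contradiction.}
Since $\binom{2N}k\le(2eN/k)^k$ and $n=O(N)$, Step 3 and \eqref{lower} give
\[
e^{2Nh-o(N)}(\alpha N/k)^{2k}\le e^{2Nh+(k+1)\ell h+o(N)}\,(2eN/k)^k\,T^{k+1}.
\]
Equivalently,
\[
\Big(\frac{\alpha^2N}{2eTe^{\ell h}\,k}\Big)^k\le e^{o(N)}.
\]
By \eqref{k}, the left side is at least $2^k$, and $k/N$ tends to a positive constant. This is impossible, so $\mu=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $m=N_{\max}(f)$, which is finite by Theorem \ref{A}. Suppose that there are $g_n\to f$ in $\cU$, each with $m+1$ distinct ergodic m.m.e.\ $\mu_n^0,\dots,\mu_n^m$. After passing to a subsequence, for each $i$ we have $\mu_n^i\to\mu^i$ weakly and $K(\mu_n^i)\to K^i$ in the Hausdorff metric.

By Theorem \ref{A}(a), every closed neighborhood of $K^i$ has $\mu^i$-measure at least $\beta$, so $\mu^i(K^i)\ge\beta$. By Lemma \ref{semi}(b), $\mu^i$ is an m.m.e.\ of $f$, and hence so are almost all its ergodic components. Therefore each of the $m+1$ sets $K^i$ has positive measure for one of the $m$ ergodic m.m.e.\ of $f$. So there are $i\ne j$ and an ergodic measure $\nu$ of $f$ with $\nu(K^i)>0$ and $\nu(K^j)>0$.

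The forward orbit of $\nu$-almost every point is dense in $\supp\nu$. We can thus find $a\in K^i$, $b\in K^j$ and $p,q\ge0$ with
\[
d(f^pa,b)<\delta\qquad\text{and}\qquad d(f^qb,a)<\delta .
\]
Choose $a_n\in K(\mu_n^i)$ and $b_n\in K(\mu_n^j)$ converging to $a$ and $b$. For large $n$, the same two inequalities hold for $g_n$, $a_n$ and $b_n$. Theorem \ref{A}(b) gives $\mu_n^i=\mu_n^j$, a contradiction. This proves Theorem \ref{B}, and with it the Main Theorem.
\end{proof}

\end{document}
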